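\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp characterizations of modulation spaces]{Sharp characterizations of modulation spaces by symplectic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

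\begin{abstract}
Cordero and Rodino attached a time-frequency representation $W_\cA$ to each matrix $\cA\in Sp(2d,\R)$, and used the shift-invertible ones to describe the modulation spaces $M^p_{v_s}$, $1\le p\le2$. Their result has two parts, one for $W_\cA(f,g)$ with a Schwartz window $g$ and one for $W_\cA(f,f)$. We give necessary and sufficient conditions for both.

For Schwartz windows we find all the matrices which characterize $M^{p,q}_m$, for $0<p,q\le\infty$ and polynomially moderate weights. When $p=2$, shift-invertibility is not necessary. For $W_\cA(f,f)$ we find all the triples $(\cA,p,s)$ for which $M^p_{v_s}$ is characterized. The main step is that, for non-zero $f,g\in L^2$ and $0<p<1$, the condition $V_gf\in L^p$ already implies $f,g\in M^p$. This fails for tempered distributions. An application to Schr\"odinger equations is included.
\end{abstract}

\maketitle

\section{Introduction}

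Feichtinger's modulation spaces \cite{Fei} classify distributions by the size of the short-time Fourier transform (STFT)
\[
V_gf(x,\xi)=\int_{\rd}f(y)\overline{g(y-x)}e^{-2\pi iy\xi}\,dy .
\]
Given a non-zero Schwartz window $g$, one says that $f\in M^{p,q}_m(\rd)$ if $V_gf$ lies in the weighted mixed-norm space $L^{p,q}_m(\rdd)$. We write $M^p_m$ when $p=q$, and $v_s(z)=(1+|z|^2)^{s/2}$. The same spaces arise from the cross-Wigner distribution
\[
W(f,g)(x,\xi)=\int_{\rd}f(x+t/2)\overline{g(x-t/2)}e^{-2\pi it\xi}\,dt
\]
(de Gosson \cite{dG}) and from the $\tau$-Wigner distributions with $\tau\ne0,1$ \cite{CR1}.

All these transforms are among the $\cA$-Wigner distributions of Cordero and Rodino \cite{CR1,CR},
\[
W_\cA(f,g)=\mu(\cA)(f\otimes\bar g),\qquad W_\cA f=W_\cA(f,f),
\]
where $\mu(\cA)$ is a metaplectic operator associated with
\[
\cA=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in Sp(2d,\R).
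\]
Split $A,B,C,D$ into $d\times d$ blocks $A_{ij},B_{ij},C_{ij},D_{ij}$, $i,j=1,2$. Time-frequency shifts of $f$ and of $g$ translate $|W_\cA(f,g)|$ according to the matrices
\begin{equation}\label{E}
E=\begin{pmatrix}A_{11}&B_{11}\\A_{21}&B_{21}\end{pmatrix},\qquad
E'=\begin{pmatrix}A_{12}&-B_{12}\\A_{22}&-B_{22}\end{pmatrix},
\end{equation}
respectively, and $W_\cA$ is called \emph{shift-invertible} if $\det E\ne0$. Two properties are at stake in \cite{CR}. The first is the equivalence
\begin{equation}\label{Lin}
\|W_\cA(f,g)\|_{L^{p,q}_m}\asymp\|f\|_{M^{p,q}_m}
\end{equation}
for a fixed window $g$. The second involves no window:
\begin{equation}\label{Quad}
f\in M^p_{v_s}(\rd)\iff W_\cA f\in L^p_{v_s}(\rdd).
\end{equation}
Theorem 2.22 and Corollary 2.23 of \cite{CR} give both for shift-invertible $W_\cA$, when $1\le p=q\le2$, $m=v_s$ and $s\ge0$. For $p<1$, the passage from $W_\cA(f,g)$ back to $f$ is obtained there under an extra assumption on lattice samples.

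Much has since been learnt about \eqref{Lin}. Cordero and Giacchi proved it for $0<p,q\le\infty$ when $E$ is invertible, $m\circ E\asymp m$, and either $p=q$ or $A_{21}=0$; see \cite[Theorem 3.7]{CG1} and \cite[Theorem 7.1]{CG2}. The triangularity condition matches the results of F\"uhr and Shafkulovska \cite{FS} on metaplectic operators. Giacchi \cite[Theorem 1.6]{Gia} showed that shift-invertibility is necessary when $p=q\ne2$ and $m=1$. The survey \cite{CCGR} describes the present state of the subject. As for \eqref{Quad}, the case $p=1$ is classical for the STFT \cite[Chapter 12]{Gro}, and we know of no characterization going beyond the range of \cite{CR}.

In this paper we determine exactly when each property holds. By Theorem \ref{linear}, \eqref{Lin} holds for a non-zero Schwartz window if and only if $m\circ E\asymp m$ and $\cA$ satisfies the condition in the following table.
\[
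\begin{array}{l|l}
p=q=2&\text{no condition}\\
p=q\ne2&\det E\ne0\\
p\ne q,\ p\ne2&\det E\ne0,\ A_{21}=0\\
p=2\ne q&A_{21}=0,\ \det B_{21}\ne0,\ \ker A_{11}\cap\ker C_{11}=\{0\}
\end{array}
\]
Thus the conditions of Cordero and Giacchi are necessary precisely when $p\ne2$. The last line contains matrices which are not shift-invertible.

Our main result is Theorem \ref{main}. Let $f$ range over $\cS'(\rd)$ if $p\ge1$, and over $L^2(\rd)$ if $p<1$. Then \eqref{Quad} holds in the following cases, and in no other.
\[
\begin{array}{l|l}
0<p<2&s\ge0,\ \det E\ne0\\
p=2&s=0,\ \text{or}\ s>0\ \text{and}\ \ker E\cap\ker E'=\{0\}\\
2<p<\infty&s\ge2d(1-2/p),\ \det E\ne0\\
p=\infty&s>2d,\ \det E\ne0
\end{array}
\]
For these $p,s$ and shift-invertible $W_\cA$ we prove more (Theorem \ref{windows}): if $f,g\neq0$, then
\begin{equation}\label{both}
W_\cA(f,g)\in L^p_{v_s}\iff f\in M^p_{v_s}\ \text{and}\ g\in M^p_{v_s}.
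\end{equation}
So the windows allowed in \eqref{Lin} are exactly the non-zero elements of $M^p_{v_s}$. That such windows are allowed when $1\le p\le2$ was shown for the STFT by Toft \cite[Proposition 3.1]{Toft}.

The delicate part of \eqref{both} is the implication from left to right for $p<1$. An $L^p$ quasi-norm then gives no control of local averages. For this reason the quasi-Banach theory \cite{GS,Rau,vVV} assumes from the start that the window is well localized, whereas here the localization is part of the conclusion. We derive a quadratic convolution inequality for the local maxima of the two spectrograms, and solve it by an argument of Wiener-lemma type. The hypothesis $f\in L^2$ cannot be dropped: for each $p<1$ there is $f\in\cS'\setminus L^2$ whose Wigner distribution is smooth and lies in every $L^p_{v_s}$ (Proposition \ref{counter}).

We also settle the unweighted mixed-norm version of \eqref{Quad} for shift-invertible $W_\cA$. For $p\ne q$ it holds if and only if $q<p\le2$ and $A_{21}=A_{22}=0$ (Theorem \ref{mixed}). We do not classify the weighted or non-shift-invertible cases of this version. The last section deals with Schr\"odinger equations.

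\section{Tools from time-frequency analysis}

\textbf{Notations.} Points of $\rdd$ are written $z=(z_1,z_2)$, and $\sigma(z,w)=Jz\cdot w$ with $Jz=(z_2,-z_1)$. We use the symmetric time-frequency shifts $\rho(x,\xi)f(t)=e^{-\pi ix\xi}e^{2\pi i\xi t}f(t-x)$ and the Gaussian $\phi(t)=2^{d/4}e^{-\pi t^2}$. Then $|V_gf(z)|=|\la f,\rho(z)g\ra|$ and
\[
\rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w),\qquad \la\rho(z)\phi,\phi\ra=e^{-\pi|z|^2/2}.
\]
For $k\in\Z^{2d}$ we put $Q_k=k+[-\frac12,\frac12]^{2d}$. A \emph{weight} is a positive continuous function $m$ on $\rdd$ such that $m(z+w)\lesssim v_{s_0}(z)m(w)$ for some $s_0\ge0$. We set
\[
\|G\|_{L^{p,q}_m}=\big\|\,\|G(x,\xi)m(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi},
\]
and define $\ell^{p,q}_m(\Z^{2d})$ in the same way. A distribution \emph{belongs to} $L^{p,q}_m$ if on $C^\infty_c$ it is given by a locally integrable function with finite quasi-norm.

\subsection{Modulation spaces}
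Put $\|f\|_{M^{p,q}_m}=\|V_\phi f\|_{L^{p,q}_m}$. The following facts are standard for $0<p,q\le\infty$; see \cite{GS,Gro}. The space $M^{p,q}_m$ is complete and continuously embedded in $\cS'$, and $\cS$ is dense in it if $p,q<\infty$. For $h\in\cS\setminus\{0\}$ and $f\in\cS'$,
\begin{equation}\label{GS}
\|V_hf\|_{L^{p,q}_m}\asymp\|f\|_{M^{p,q}_m}\asymp\Big\|\big(\sup_{Q_k}|V_\phi f|\big)_k\Big\|_{\ell^{p,q}_m},
\end{equation}
infinite values included. Consequently, for $M$ large,
\begin{equation}\label{H}
\Big\|\big(\sup_{Q_k}H\big)_k\Big\|_{\ell^{p,q}_m}\lesssim\|f\|_{M^{p,q}_m},\qquad H=|V_\phi f|*v_{-M}.
\end{equation}
Finally, for a discrete subgroup $\Lambda\subset\rdd$,
\begin{equation}\label{synth}
\Big\|\sum_{\lambda\in\Lambda}c_\lambda\rho(\lambda)\phi\Big\|_{M^p_{v_s}}\lesssim\|c\|_{\ell^p_{v_s}(\Lambda)}.
\end{equation}

\subsection{The metaplectic representation}
For symplectic $S$, the operator $\mu(S)$ is unitary on $L^2$, is an automorphism of $\cS$ and of $\cS'$, and satisfies $\mu(S)\rho(z)=\rho(Sz)\mu(S)$. By \eqref{GS} it is an automorphism of $M^{p,q}_{v_s}$ if $p=q$ or $S$ is block upper triangular; compare \cite{FS}. We shall use the following estimate from \cite[Theorem 2.15 and the proof of Theorem 2.22(i)]{CR}, valid for every $\cA$:
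\begin{equation}\label{bil}
\|W_\cA(f,g)\|_{L^p_{v_s}}\lesssim\|f\|_{M^p_{v_s}}\|g\|_{M^p_{v_s}},\qquad 0<p\le2,\ s\ge0 .
\end{equation}
Let $F,F'$ be defined as in \eqref{E}, with $C,D$ in place of $A,B$. The next lemma collects known identities.

\begin{lemma}\label{ident}
Let $f,g\in\cS'(\rd)$ and $\Phi=W_\cA(\phi,\phi)$. Then
\begin{gather}
W_\cA(\rho(z)f,\rho(z')g)=\rho(Ez+E'z',Fz+F'z')W_\cA(f,g),\label{cov}\\
|V_\Phi W_\cA(f,g)(Ez+E'z',Fz+F'z')|=|V_\phi f(z)|\,|V_\phi g(z')|,\label{magic}\\
\|W_\cA(f,g)\|^2_{L^2_m}\asymp\iint|V_\phi f(z)|^2|V_\phi g(z')|^2m(Ez+E'z')^2\,dz\,dz'.\label{L2}
\end{gather}
Moreover $E\ne0$, and $E$ is invertible if and only if $E'$ is.
\end{lemma}

\begin{proof}
Since $\rho(z)f\otimes\overline{\rho(z')g}=\rho(z_1,z_1',z_2,-z_2')(f\otimes\bar g)$, the intertwining relation gives \eqref{cov}. Unitarity then gives \eqref{magic}. A distribution $G$ lies in $L^2_m$ if and only if $V_\Phi G(u,\zeta)m(u)$ is square integrable, with equivalent norms \cite[Proposition 11.3.1]{Gro}. So \eqref{L2} follows from \eqref{magic}. The relation $A^TD-C^TB=I$ excludes $E=0$, and the relation $AB^T=BA^T$ reads $EJE^T=E'JE'^T$.
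\end{proof}

\begin{theorem}[{Cordero and Giacchi \cite[Corollary 4.4]{CG2}}]\label{structure}
If $E$ is invertible, there are $c\ne0$, a real quadratic form $\psi$ and $S\in Sp(d,\R)$ such that
\[
W_\cA(f,g)(z)=c\,e^{i\psi(z)}V_{\mu(S)g}f(E^{-1}z).
\]
\end{theorem}

The formula extends from $L^2$ to $\cS'$ by continuity, and \eqref{cov} shows that $E'=-ES$.

\section{$\cA$-Wigner representations with Schwartz windows}

For $c\in\mathbb C^N$ let $P_c(\theta)=\sum_{j=1}^Nc_je^{2\pi ij\theta}$. When $N=2^n$ there are Rudin--Shapiro signs $\epsilon_j=\pm1$ with $|P_\epsilon|\le\sqrt{2N}$ \cite{RS}. Since $\|P_\epsilon\|_{L^2(\T)}=\sqrt N$, H\"older's inequality gives $\|P_\epsilon\|_{L^t(\T)}\asymp\sqrt N$ for each $0<t\le\infty$.

\begin{lemma}\label{trig}
If $\|P_c\|_{L^t(\T)}\asymp\|c\|_{\ell^r}$ for all $N$ and $c$, then $r=t=2$.
\end{lemma}

\begin{proof}
The Rudin--Shapiro signs give $r=2$. For $c=(1,\dots,1)$ the quantity $\|P_c\|_{L^t}$ is of order $N^{1-1/t}$ if $t>1$, and is $O(\log N)$ if $t\le1$. Hence $t=2$.
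\end{proof}

For a non-zero vector $(a,b)=(a_1,a_2,b_1,b_2)\in\R^{4d}$ define
\[
\nu_{a,b}(c)=\begin{cases}
\|c\|_{\ell^q}&a_2\ne0,\\
\|c\|_{\ell^p}&a_2=0,\ a_1\ne0,\\
\|P_c\|_{L^p(\T)}&a=0,\ b_1\ne0,\\
\|P_c\|_{L^q(\T)}&a=0,\ b_1=0.
\end{cases}
\]
The usual test with widely spaced shifts recovers these quantities.

\begin{lemma}\label{ray}
Let $\Psi\in\cS(\rdd)\setminus\{0\}$ and let $m$ be a weight. For every $c$ and all $R\ge R_0(c)$,
\[
\Big\|\sum_{j=1}^N\frac{c_j}{m(jRa)}\,\rho(jRa,jRb)\Psi\Big\|_{L^{p,q}_m}\asymp\nu_{a,b}(c),
\]
with constants independent of $N$, $c$ and $R$.
\end{lemma}

\begin{proof}
Let $c\neq0$, and suppose first $a\ne0$. We have
\begin{equation}\label{mod}
v_{-s_0}(u)\lesssim m(jRa+u)/m(jRa)\lesssim v_{s_0}(u).
\end{equation}
Let $\Psi_K=\Psi1_{\{|u|\le K\}}$ and $r=\min\{1,p,q\}$. Replacing $\Psi$ by $\Psi_K$ alters the sum by a function of quasi-norm $\lesssim\|c\|_{\ell^r}\|\Psi-\Psi_K\|_{L^{p,q}_{v_{s_0}}}$, uniformly in $R$. This is negligible if $K$ is large in terms of $c$. For $R$ large the truncated terms have disjoint supports. If $a_2\ne0$, the projections of these supports on the $\xi$-space are disjoint too. If $a_2=0$, no translation in $\xi$ occurs. In both cases \eqref{mod} places the quasi-norm of the truncated sum between constant multiples of $\nu_{a,b}(c)\|\Psi_K\|_{L^{p,q}_{v_{-s_0}}}$ and $\nu_{a,b}(c)\|\Psi\|_{L^{p,q}_{v_{s_0}}}$.

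If $a=0$, the sum has modulus $m(0)^{-1}|P_c(Rb\cdot u)||\Psi(u)|$. We may bound $|\Psi|m$ from above and from below by products $h_1(x)h_2(\xi)$ of non-negative, non-zero, continuous functions with sufficiently fast decay. For such a factor $h$ and $\beta\in\rd\setminus\{0\}$, averaging over periods gives
\[
\|P_c(R\beta\cdot x+\theta)h(x)\|_{L^t_x}\longrightarrow\|P_c\|_{L^t(\T)}\|h\|_{L^t},\qquad R\to\infty,
\]
uniformly in $\theta$. Apply this in the variable $x$ if $b_1\ne0$, and in the variable $\xi$ otherwise.
\end{proof}

\begin{theorem}\label{linear}
Let $\cA\in Sp(2d,\R)$, $0<p,q\le\infty$, $g\in\cS(\rd)\setminus\{0\}$, and let $m,\tilde m$ be weights. The following are equivalent.
\begin{itemize}
\item[(i)] $\|W_\cA(f,g)\|_{L^{p,q}_m}\asymp\|f\|_{M^{p,q}_{\tilde m}}$ for $f\in\cS(\rd)$.
\item[(ii)] A tempered distribution $f$ lies in $M^{p,q}_{\tilde m}$ if and only if $W_\cA(f,g)\in L^{p,q}_m$, and the quasi-norms are equivalent.
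\item[(iii)] $\tilde m\asymp m\circ E$, and one of the following holds:
\begin{itemize}
\item[(a)] $p=q=2$;
\item[(b)] $p=q\ne2$ and $\det E\ne0$;
\item[(c)] $p\ne q$, $p\ne2$, $\det E\ne0$ and $A_{21}=0$;
\item[(d)] $p=2\ne q$, $A_{21}=0$, $\det B_{21}\ne0$ and $\ker A_{11}\cap\ker C_{11}=\{0\}$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i).

(i)$\Rightarrow$(iii). Taking $f=\rho(w)\phi$ and using \eqref{cov}, we get $\tilde m(w)\asymp m(Ew)$. So we may assume $\tilde m=m\circ E$. Fix $w\ne0$. Then $(Ew,Fw)\neq0$, because $\cA$ is invertible. Put
\[
f_R=\sum_jc_j\,m(jREw)^{-1}\rho(jRw)\phi,
\]
and apply Lemma \ref{ray} both to $W_\cA(f_R,g)$ and to $V_\phi f_R$. We obtain
\begin{equation}\label{types}
\nu_{Ew,Fw}(c)\asymp\begin{cases}\|c\|_{\ell^p}&w_2=0,\\ \|c\|_{\ell^q}&w_2\ne0.\end{cases}
\end{equation}
If $p=q\ne2$, Lemma \ref{trig} excludes $Ew=0$, and (b) follows.

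Let $p\ne q$, and take first $w=(w_1,0)$. By \eqref{types} and Lemma \ref{trig}, the first and fourth cases in the definition of $\nu$ are impossible, and the third requires $p=2$. Therefore $A_{21}=0$ and $\ker A_{11}\cap\ker C_{11}=\{0\}$, and $A_{11}$ is invertible if $p\ne2$.

It remains to see that $B_{21}$ is invertible. Suppose $B_{21}w_2=0$ with $w_2\ne0$. For any $w_1$, the vector $w=(w_1,w_2)$ has $(Ew)_2=0$. By \eqref{types} and Lemma \ref{trig} it falls in neither the second nor the third case. Hence
\[
A_{11}w_1+B_{11}w_2=C_{11}w_1+D_{11}w_2=0\qquad\text{for all }w_1 .
\]
This forces $A_{11}=C_{11}=0$, a contradiction.

(iii)$\Rightarrow$(ii). Assume $\tilde m=m\circ E$. Case (a) follows from \eqref{L2} on integrating in $z'$. Cases (b) and (c) follow as in \cite{CG2} from Theorem \ref{structure} and \eqref{GS}, since $G\mapsto G\circ E$ is then an isomorphism of $L^{p,q}_m$ onto $L^{p,q}_{\tilde m}$.

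For (d), fix $\chi\in C_c^\infty(\rd)$ with $\|\chi\|_{L^2}=1$, and consider the STFT in the first variable,
\[
\cV G(x,y,\xi)=\int_{\rd}G(x',\xi)\overline{\rho(x,y)\chi(x')}\,dx'.
\]
It maps $\cS(\rdd)$ to $\cS(\R^{3d})$, extends continuously to $\cS'$, and satisfies $\cV^*\cV=I$. By \eqref{cov}, replacing $f$ by $\rho(w)f$ multiplies $\cV W_\cA(f,g)$ by a chirp and translates it by
\[
Tw=(A_{11}w_1+B_{11}w_2,\ C_{11}w_1+D_{11}w_2,\ B_{21}w_2).
\]
By (d), the subspace $T(\rd\times\{0\})$ of $\rdd\times\{0\}$ has dimension $d$. Let $\Pi$ be a complement of it in $\rdd\times\{0\}$. Then $(w,t)\mapsto Tw+t$ is an isomorphism of $\rdd\times\Pi$ onto $\R^{3d}$.

For $t\in\Pi$ define $g_t\in\cS'$ by $\la f,g_t\ra=\cV W_\cA(f,g)(t)$, $f\in\cS$. For every $M$,
\begin{equation}\label{gt}
|V_\phi g_t(w)|=|\cV W_\cA(\phi,g)(t-Tw)|\lesssim v_{-M}(t)v_{-M}(w).
\end{equation}
Thus $t\mapsto g_t$ is a continuous map into $\cS$. Moreover $\cV W_\cA(f,g)(Tw+t)$ equals $V_{g_t}f(w)$ times a chirp in $(w,t)$ which does not depend on $f$. By density this identity holds for every $f\in\cS'$. Write $G=W_\cA(f,g)$ and
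\[
n(\xi)^2=\iint|\cV G(x,y,\xi)|^2m(x,\xi)^2\,dx\,dy .
\]
If $t_1$ denotes the first block of $t$, a change of variables gives
\begin{equation}\label{n}
n(B_{21}w_2)^2\asymp\int_\Pi\int_{\rd}|V_{g_t}f(w)|^2\,m\big(Ew+(t_1,0)\big)^2\,dw_1\,dt .
\end{equation}
If $G$ is locally integrable, the compact support of $\chi$ and Plancherel's theorem give
\begin{equation}\label{n2}
n(\xi)\asymp\|G(\cdot,\xi)m(\cdot,\xi)\|_{L^2}\quad\text{for a.e. }\xi .
\end{equation}

Let $f\in M^{2,q}_{\tilde m}$. By \eqref{gt} and the inversion formula for the STFT, $|V_{g_t}f|\lesssim v_{-M}(t)H$, with $H$ as in \eqref{H}. So \eqref{n} shows that $n$ is locally bounded and that $\|n\|_{L^q}\lesssim\|f\|_{M^{2,q}_{\tilde m}}$. Local boundedness of $n$ gives
\[
|\la G,\Theta\ra|=|\la\cV G,\cV\Theta\ra|\lesssim\|\Theta\|_{L^2}
\]
for test functions $\Theta$ supported in a fixed ball. Hence $G\in L^2_{loc}$, and \eqref{n2} yields $\|G\|_{L^{2,q}_m}\lesssim\|f\|_{M^{2,q}_{\tilde m}}$.

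Conversely, the $g_t$ do not all vanish, since $W_\cA(\phi,g)\ne0$. Choose $\theta\in C_c(\Pi)$ such that the Schwartz function $h=\int\theta(t)g_t\,dt$ is not zero. By the Cauchy--Schwarz inequality and \eqref{n},
\[
\|V_hf(\cdot,w_2)\tilde m(\cdot,w_2)\|_{L^2}\lesssim n(B_{21}w_2).
\]
If $G\in L^{2,q}_m$, then \eqref{n2} and \eqref{GS} give $\|f\|_{M^{2,q}_{\tilde m}}\lesssim\|G\|_{L^{2,q}_m}$.
\end{proof}

\begin{remark}
(i) If $m=\tilde m=v_s$ with $s\ne0$, the condition on the weights forces $\det E\ne0$. Then (iii) says that $E$ is invertible and that $p=q$ or $A_{21}=0$.

(ii) The representation $\hat f(x)\overline{\hat g(x-\xi)}$ has $A_{11}=A_{21}=0$, $B_{21}=I$ and $C_{11}=-I$. It is not shift-invertible, but it characterizes $M^{2,q}$ for all $q$. This example is the familiar description of $M^{2,q}$ by localization in frequency.
\end{remark}

\section{$\cA$-Wigner representations with arbitrary windows}

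\subsection{The short-time Fourier transform}
In this subsection $G=V_gf$ and $\Phi=V_\phi\phi$, so that $|\Phi(u)|=e^{-\pi|u|^2/2}$. Formula \eqref{magic} becomes
\begin{equation}\label{magicST}
|V_\Phi G(u,\zeta)|=|V_\phi f(z)||V_\phi g(z')|,\qquad u=z-z',\quad\zeta=(z_2',-z_1).
\end{equation}
For fixed $u$, the map $z'\mapsto\zeta$ is an affine isometry. If $G$ is a function in some $L^{p,q}_m$ with $p,q\ge1$, then \eqref{magicST} implies
\begin{equation}\label{point}
|V_\phi f(z)||V_\phi g(z')|\le(|G|*|\Phi|)(z-z').
\end{equation}

\begin{lemma}\label{banach}
Let $1\le p,q\le\infty$ and $f,g\in\cS'\setminus\{0\}$. If $V_gf\in L^{p,q}_{v_s}$, then $f,g\in M^{p,q}_{v_s}$ and $\|f\|_{M^{p,q}_{v_s}}\le C_g\|V_gf\|_{L^{p,q}_{v_s}}$.
\end{lemma}

\begin{proof}
In \eqref{point} fix $z'$ with $V_\phi g(z')\ne0$, and use Young's inequality. Then exchange the roles of $z$ and $z'$.
\end{proof}

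Young's inequality is not available for exponents less than $1$. Let $0<q\le p\le2$ and $s\ge0$, and put
\[
Y=\ell^{p/2,q/2}_\omega(\Z^{2d}),\qquad\omega(k)=(1+|k|)^{2s},\qquad r=q/2 .
\]
Then $Y\subset\ell^1$, and $\|\cdot\|_Y^r$ is subadditive. Also $\|x*y\|_Y\le\|x\|_Y\|y\|_Y$. Indeed, $\omega$ is submultiplicative, the rows are convolved in the algebra $\ell^{p/2}(\Z^d)$, and the $r$-th power of the quasi-norm of that algebra is subadditive.

The next proof uses the equality of the spectral radii in $Y$ and in $\ell^1$. This is the principle behind Wiener's lemma in $p$-normed algebras \cite{Zel}; we include the short argument.

\begin{lemma}\label{wiener}
Let $\Gamma$ and $c$ be non-negative sequences with $\|\Gamma\|_{\ell^1}<1/4$, $c\in Y$ and $\Gamma\le c+\Gamma*\Gamma$. Then $\Gamma\in Y$.
\end{lemma}

\begin{proof}
The hypotheses persist if $c$ is replaced by $\min\{c,\Gamma\}$. So we may assume $\|c\|_{\ell^1}+\delta<1/4$ for some $\delta>0$. Write $c=c_0+c_1$, where $c_0$ is the restriction of $c$ to a finite set and $\|c_1\|_Y\le\delta$. The convolution power $c_0^{*k}$ is supported in a ball of radius $O(k)$, and its entries are at most $\|c\|_{\ell^1}^k$. Hence $\|c_0^{*k}\|_Y\le C(1+k)^M\|c\|^k_{\ell^1}$ for some $C,M$. The binomial formula gives
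\[
\|c^{*n}\|_Y^r\le C^r(1+n)^{Mr+1}(\|c\|_{\ell^1}+\delta)^{nr}.
\]
Write $(1-\sqrt{1-4x})/2=\sum_{n\ge1}K_nx^n$, where $0\le K_n\le4^n$. The series $u=\sum K_nc^{*n}$ converges in $Y$, and it satisfies $u=c+u*u$ and $\|u\|_{\ell^1}<1/2$. Therefore
\[
\Gamma-u\le(\Gamma+u)*(\Gamma-u)\le(\Gamma+u)*(\Gamma-u)_+ .
\]
It follows that $\|(\Gamma-u)_+\|_{\ell^1}\le\frac34\|(\Gamma-u)_+\|_{\ell^1}$, that is, $\Gamma\le u$.
\end{proof}

\begin{theorem}\label{rough}
Let $0<q\le p\le2$, $s\ge0$ and $f,g\in L^2(\rd)\setminus\{0\}$. Then $V_gf\in L^{p,q}_{v_s}$ if and only if $f,g\in M^{p,q}_{v_s}$. In that case
\[
C_g^{-1}\|f\|_{M^{p,q}_{v_s}}\le\|V_gf\|_{L^{p,q}_{v_s}}\lesssim\|f\|_{M^{p,q}_{v_s}}\|g\|_{M^{p,q}_{v_s}} .
\]
\end{theorem}

\begin{proof}
Set
\[
\alpha_k=\sup_{Q_k}|V_\phi f|^2,\qquad\beta_k=\sup_{Q_{-k}}|V_\phi g|^2 .
\]
By \eqref{GS}, $\alpha,\beta\in\ell^1$, and $\|\alpha\|_Y\asymp\|f\|^2_{M^{p,q}_{v_s}}$, $\|\beta\|_Y\asymp\|g\|^2_{M^{p,q}_{v_s}}$. Plancherel's theorem and \eqref{magicST} give
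\begin{equation}\label{local}
\begin{split}
\|G\|^2_{L^2(Q_k)}&\lesssim\int|G(u)|^2|\Phi(u-k)|^2du\\
&=\int|V_\phi f(k+z')|^2|V_\phi g(z')|^2dz'\le(\alpha*\beta)_k .
\end{split}
\end{equation}
Since $q\le p\le2$, the inequalities of Minkowski and H\"older yield
\begin{equation}\label{amalg}
\big\|(\|G\|^2_{L^q(Q_k)})_k\big\|_Y\lesssim\|G\|^2_{L^{p,q}_{v_s}}\lesssim\big\|(\|G\|^2_{L^2(Q_k)})_k\big\|_Y .
\end{equation}
As $Y$ is an algebra, \eqref{local} and \eqref{amalg} prove the upper bound.

Assume now $G\in L^{p,q}_{v_s}$. Put $c_k=\|G\|^2_{L^q(Q_k)}$, so that $c\in Y$, and $b_k=\|G\|^2_{L^1(Q_k)}$. If $q\ge1$, then $b\le c$. If $q<1$, then $b_k\le c_k^\vartheta\|G\|_{L^2(Q_k)}^{2(1-\vartheta)}$ for some $\vartheta\in(0,1)$. In either case \eqref{local} shows that for every $\eps>0$
\begin{equation}\label{interp}
b\le C_\eps c+\eps\,\alpha*\beta ,
\end{equation}
with $C_\eps$ independent of $f$ and $g$.

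Let $\kappa_k=e^{-|k|}$. Fix $z'$ with $V_\phi g(z')\ne0$. By \eqref{point} we have $\alpha^{1/2}\le C_g\,\kappa*b^{1/2}$. The Cauchy--Schwarz inequality, and the same argument with $z$ fixed, give
\begin{equation}\label{ab}
\alpha\le C_g\,\kappa*b,\qquad\beta\le C_f\,\kappa*b ,
\end{equation}
after a change of constants. Hence $\gamma=\alpha+\beta$ satisfies
\[
\gamma\le K\,\kappa*(C_\eps c+\eps\,\gamma*\gamma),
\]
where $K=C_f+C_g$ does not depend on $\eps$. For $\Gamma=K\eps\,\kappa*\gamma$ this implies
\[
\Gamma\le K^2\eps C_\eps\,\kappa*\kappa*c+\Gamma*\Gamma .
\]
Since $\gamma\in\ell^1$, we can choose $\eps$ so that $\|\Gamma\|_{\ell^1}<1/4$. Lemma \ref{wiener} gives $\Gamma\in Y$. As $K\eps\gamma\le\Gamma$, we conclude that $f,g\in M^{p,q}_{v_s}$.

Now that all the quasi-norms are finite, \eqref{interp} and \eqref{ab} yield
\[
\|\alpha\|_Y^r\le(C_g\|\kappa\|_Y)^r\big(C_\eps^r\|c\|_Y^r+\eps^r\|\alpha\|_Y^r\|\beta\|_Y^r\big).
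\]
For $\eps$ small in terms of $g$ alone, the last term is absorbed by the left-hand side. By \eqref{amalg}, this is the lower bound.
\end{proof}

For $p>2$ the upper bound requires a weight. Related sharp estimates, with modulation and amalgam spaces as targets, are in \cite{CN,GCFZ}. We use the Hardy--Littlewood inequality
\begin{equation}\label{HL}
\|h\|^p_{L^p(\R^n)}\lesssim\int_{\R^n}|\hat h(\zeta)|^p|\zeta|^{n(p-2)}d\zeta,\qquad2\le p<\infty,
\end{equation}
which is a case of Pitt's inequality \cite{BH}.

\begin{proposition}\label{large}
Let $2<p<\infty$ and $s\ge2d(1-2/p)$, or let $p=\infty$ and $s>2d$. Then $\|V_gf\|_{L^p_{v_s}}\lesssim\|f\|_{M^p_{v_s}}\|g\|_{M^p_{v_s}}$.
\end{proposition}

\begin{proof}
For $p=\infty$, use $|V_gf(u)|\le\int|V_\phi f(z)||V_\phi g(z-u)|\,dz$ and $v_{-s}*v_{-s}\lesssim v_{-s}$.

For $p<\infty$ we may take $f,g\in\cS$. Fix $u$. The Fourier transform of $h_u=G\,\overline{\Phi(\cdot-u)}$ is $V_\Phi G(u,\cdot)$. In the notation of \eqref{magicST}, $|z|$ and $|z'|$ are the distances from $\zeta$ to two points depending only on $u$. Split $\hat h_u$ according to which point is nearer, and apply \eqref{HL} to each piece after a translation. This gives
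\[
\|h_u\|_{L^p}^p\lesssim\int|V_\phi f(z)V_\phi g(z')|^p\min\{|z|,|z'|\}^{2d(p-2)}dz',\qquad z=u+z'.
\]
Now $\|G\|^p_{L^p_{v_s}}\asymp\int v_s(u)^p\|h_u\|^p_{L^p}\,du$, and the assumption on $s$ ensures
\[
v_s(z-z')\min\{|z|,|z'|\}^{2d(1-2/p)}\lesssim v_s(z)v_s(z').\qedhere
\]
\end{proof}

\subsection{Characterization by $W_\cA f$}

\begin{definition}\label{defchar}
Let $\cU=\cS'(\rd)$ if $p,q\ge1$, and $\cU=L^2(\rd)$ otherwise. We call $W_\cA$ a \emph{quadratic test} for $M^{p,q}_{v_s}$ if
\[
M^{p,q}_{v_s}=\{f\in\cU:\ W_\cA f\in L^{p,q}_{v_s}\}.
\]
A pair $(p,s)$ is \emph{admissible} if $0<p\le2$ and $s\ge0$, or if it is as in Proposition \ref{large}.
\end{definition}

\begin{theorem}\label{windows}
Let $W_\cA$ be shift-invertible, $(p,s)$ admissible, $q=p$, and $f,g\in\cU\setminus\{0\}$. Then $W_\cA(f,g)\in L^p_{v_s}$ if and only if $f,g\in M^p_{v_s}$. For each fixed non-zero $g\in M^p_{v_s}$ we have $\|W_\cA(f,g)\|_{L^p_{v_s}}\asymp\|f\|_{M^p_{v_s}}$.
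\end{theorem}

\begin{proof}
Theorem \ref{structure} and the metaplectic invariance of $M^p_{v_s}$ reduce the claim to the STFT. For $p<1$ it is Theorem \ref{rough}. For $p\ge1$, combine Lemma \ref{banach} with \eqref{bil} or Proposition \ref{large}.
\end{proof}

\begin{lemma}\label{closed}
If $W_\cA f\in L^{p,q}_{v_s}$ for every $f\in M^{p,q}_{v_s}$, then $s\ge0$ and
\begin{equation}\label{bil2}
\|W_\cA(f,g)\|_{L^{p,q}_{v_s}}\lesssim\|f\|_{M^{p,q}_{v_s}}\|g\|_{M^{p,q}_{v_s}} .
\end{equation}
\end{lemma}

\begin{proof}
By polarization, $W_\cA$ maps $M^{p,q}_{v_s}\times M^{p,q}_{v_s}$ into $L^{p,q}_{v_s}\cap L^1_{loc}$. This is a complete metrizable space, continuously embedded in $\mathcal D'$. By the closed graph theorem $W_\cA$ is separately continuous, and hence continuous \cite[Theorems 2.15 and 2.17]{Rud}. This proves \eqref{bil2}.

Choose $(z,z')\ne0$ with $Ez+E'z'=0$. By \eqref{cov}, the modulus of $W_\cA(\rho(tz)\phi,\rho(tz')\phi)$ does not depend on $t$. So \eqref{bil2} gives $v_s(tz)v_s(tz')\gtrsim1$ for all $t$, and $s\ge0$.
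\end{proof}

\begin{theorem}\label{main}
Let $\cA\in Sp(2d,\R)$, $0<p\le\infty$ and $s\in\R$. Then $W_\cA$ is a quadratic test for $M^p_{v_s}$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $p\ne2$, the pair $(p,s)$ is admissible, and $\det E\ne0$;
\item[(b)] $p=2$ and $s=0$;
\item[(c)] $p=2$, $s>0$ and $\ker E\cap\ker E'=\{0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Case (a) is Theorem \ref{windows}, and case (b) follows from \eqref{L2}. In case (c), one inclusion is \eqref{bil}. For the other, let $f\ne0$ and $W_\cA f\in L^2_{v_s}$. Apply Fubini's theorem in \eqref{L2}, in either order. It shows that
\[
\int|V_\phi f(z)|^2\big(v_s(Ez)^2+v_s(E'z)^2\big)dz<\infty .
\]
Since $|z|\lesssim|Ez|+|E'z|$, we get $f\in M^2_{v_s}$.

\emph{Necessity for $p>2$.} Lemma \ref{closed} gives $s\ge0$ and \eqref{bil2}. Choose $z_0$ with $Ez_0\ne0$. In \eqref{bil2} replace $f$ by $\rho(tz_0)f$, divide by $t^s$, and let $t\to\infty$. We find
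\begin{equation}\label{oneside}
\|W_\cA(f,g)\|_{L^p}\lesssim\|f\|_{M^p}\|g\|_{M^p_{v_s}},\qquad f,g\in\cS .
\end{equation}
If $Ew=0$ for some $w\ne0$, then \eqref{oneside} and Lemma \ref{ray} give $\|P_c\|_{L^p(\T)}\lesssim\|c\|_{\ell^p}$. The Rudin--Shapiro signs contradict this. Thus $E$ is invertible, and by Theorem \ref{structure} the estimate \eqref{oneside} holds for the STFT.

On $\Lambda=2\Z^{2d}$ the map $\rho$ is a homomorphism. Put $f_R=\sum_{\lambda\in\Lambda,|\lambda|\le R}\rho(\lambda)\phi$. By \eqref{synth}, $\|f_R\|_{M^p}\lesssim R^{2d/p}$. The full sum $f_\infty\in\cS'$ is invariant under $\rho(\Lambda)$. For $g\in\cS$,
\[
|V_gf_R(z+\lambda)|=|V_gf_\infty(z)|+o(1),\qquad R\to\infty,
\]
uniformly for $z\in Q_0$ and $\lambda\in\Lambda$ with $|\lambda|\le R/2$. Hence \eqref{oneside} implies $\|V_gf_\infty\|_{L^p(Q_0)}\lesssim\|g\|_{M^p_{v_s}}$.

Take $g=\sum_{\lambda\in\Lambda,|\lambda|\le N}v_{-s}(\lambda)\rho(\lambda)\phi$, so that $\|g\|_{M^p_{v_s}}\lesssim N^{2d/p}$. By the invariance of $f_\infty$,
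\[
|V_gf_\infty(z)|=\Big|\sum_{|\lambda|\le N}v_{-s}(\lambda)e^{2\pi i\sigma(z,\lambda)}\Big|\,|V_\phi f_\infty(z)|,
\]
and $V_\phi f_\infty(0)=\sum_\Lambda e^{-\pi|\lambda|^2/2}>0$. Restricting $z$ to a ball of radius a small multiple of $1/N$, we obtain
\[
\sum_{\lambda\in\Lambda,\ |\lambda|\le N}v_{-s}(\lambda)\lesssim N^{4d/p}.
\]
For $p<\infty$ this forces $s\ge2d(1-2/p)$, and for $p=\infty$ it forces $s>2d$.

\emph{Necessity for $p\le2$.} Again $s\ge0$. Suppose that none of (a), (b), (c) holds. By Lemma \ref{ident}, one of the following situations occurs:
\begin{itemize}
\item[(I)] there is $w\ne0$ with $Ew=E'w=0$, and $1/p+s>1/2$;
\item[(II)] $p<2$, and there are linearly independent $w,w'$ with $Ew=E'w'=0$.
\end{itemize}
In (II) we rescale the vectors so that $\sigma(w,w')\in\Z$, which makes $\rho(w)$ and $\rho(w')$ commute. In both cases we then multiply the vectors by a large integer, so that the group $\Lambda$ which they generate satisfies
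\begin{equation}\label{sparse}
\sum_{\lambda\in\Lambda\setminus\{0\}}e^{-\pi|z-\lambda|^2/2}\le\tfrac12e^{-\pi/2},\qquad|z|\le1 .
\end{equation}
For $N=2^n$ let $U^N_w=\sum_{j=1}^N\epsilon_j\rho(jw)$, with the Rudin--Shapiro signs. By the spectral theorem this operator has norm at most $\sqrt{2N}$ on $L^2$. By \eqref{cov},
\begin{equation}\label{flat}
\begin{aligned}
|W_\cA(U^N_wf,g)|&\le\sqrt{2N}\,|W_\cA(f,g)|&&\text{if }Ew=0,\\
|W_\cA(f,U^N_{w'}g)|&\le\sqrt{2N}\,|W_\cA(f,g)|&&\text{if }E'w'=0 .
\end{aligned}
\end{equation}
Define
\[
h_n=N^{-1/2}U^N_w\phi\quad\text{in (I)},\qquad h_n=N^{-1/2-1/p-s}U^N_wU^N_{w'}\phi\quad\text{in (II)}.
\]
These functions are bounded in $L^2$, and
\begin{equation}\label{unif}
\sup_{n,k}\|W_\cA(h_n,h_k)\|_{L^p_{v_s}}<\infty .
\end{equation}
In (I) this follows at once from \eqref{flat}. In (II), with $K=2^k$, commutativity and \eqref{flat} give
\[
|W_\cA(U^N_wU^N_{w'}\phi,U^K_wU^K_{w'}\phi)|\le2\sqrt{NK}\,|W_\cA(U^N_{w'}\phi,U^K_w\phi)|.
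\]
By \eqref{bil} and \eqref{synth}, the last factor has quasi-norm $\lesssim(NK)^{1/p+s}$, which proves \eqref{unif}.

On the other hand, by \eqref{sparse}, $|V_\phi U^N_w\phi|\ge\frac12e^{-\pi/2}$ on the unit balls centred at the $N$ points $jw$. The same bound holds for $U^N_wU^N_{w'}\phi$ around the $N^2$ points $jw+lw'$. Therefore
\[
\|h_n\|_{M^p_{v_s}}\gtrsim N^{1/p+s-1/2}\quad\text{in (I)},\qquad\|h_n\|_{M^p_{v_s}}\gtrsim N^{1/p-1/2}\quad\text{in (II)},
\]
and both bounds tend to infinity.

For $a\in\ell^{\min\{1,p\}}$ the series $f_a=\sum a_nh_n$ converges in $L^2$, and \eqref{unif} shows that $W_\cA f_a\in L^p_{v_s}$. If every $f_a$ belonged to $M^p_{v_s}$, the closed graph theorem would make $(h_n)$ bounded in $M^p_{v_s}$. So $W_\cA$ is not a quadratic test.
\end{proof}

The same tools apply to different indices.

\begin{theorem}\label{mixed}
Let $W_\cA$ be shift-invertible and $p\ne q$. Then $W_\cA$ is a quadratic test for $M^{p,q}$ if and only if $q<p\le2$ and $A_{21}=A_{22}=0$. In that case it is a quadratic test for $M^{p,q}_{v_s}$ for every $s\ge0$.
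\end{theorem}

\begin{proof}
If $A_{21}=A_{22}=0$, then $E$, $E'$ and $S=-E^{-1}E'$ are block upper triangular. Theorem \ref{structure} then reduces the problem to the STFT, and sufficiency follows from Theorem \ref{rough} and Lemma \ref{banach}.

Conversely, assume \eqref{bil2} with $s=0$. If $A_{21}\ne0$, there are $w$ and $\tilde w$ with $w_2=0\ne(Ew)_2$ and $\tilde w_2\ne0=(E\tilde w)_2$. Lemma \ref{ray} then gives both $\|c\|_{\ell^q}\lesssim\|c\|_{\ell^p}$ and $\|c\|_{\ell^p}\lesssim\|c\|_{\ell^q}$, which is impossible. So $A_{21}=0$. Shifting $g$ in place of $f$ gives $A_{22}=0$. Hence \eqref{bil2} holds for the STFT.

Fix a unit vector $e\in\rd$, and let $R$ be large in terms of $N=2^n$. Take first
\[
f=\sum_{j=1}^N\rho(0,jRe)\phi,\qquad g=\sum_{k=1}^N\rho(kRe,kRe)\phi .
\]
Both have quasi-norm $\asymp N^{1/q}$. The function $V_gf$ is a sum of separated Gaussian bumps centred at the points $(-kRe,(j-k)Re)$. At least $N/2$ frequencies carry at least $N/2$ bumps each. So $N^{1/p+1/q}\lesssim N^{2/q}$, that is, $q\le p$. Take next
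\[
f=\sum_{j=1}^{2N}\rho(jRe,0)\phi,\qquad g=\sum_{k=1}^N\epsilon_k\rho(kRe,0)\phi ,
\]
of quasi-norm $\asymp N^{1/p}$. For $0\le l\le N$ and $(x,\xi)\in Q_0$,
\[
|V_gf(lRe+x,\xi)|=|P_\epsilon(Re\cdot\xi)|\,e^{-\pi(|x|^2+|\xi|^2)/2}+o(1),\qquad R\to\infty .
\]
Hence $N^{1/p+1/2}\lesssim N^{2/p}$, that is, $p\le2$.
\end{proof}

\subsection{Tempered distributions and $p<1$}
We now show that $L^2$ cannot be replaced by $\cS'$ in Definition \ref{defchar}, even for the classical Wigner distribution. The construction corrects a function in measure by adding high frequencies, as in theorems of Menshov type.

\begin{proposition}\label{counter}
Let $0<p<1$. There is $f\in\cS'(\rd)\setminus L^2(\rd)$ such that $Wf$ is a smooth function belonging to $L^p_{v_s}(\rdd)$ for every $s$.
\end{proposition}

\begin{proof}
Put $\Omega_n=[-n,n]^{2d}$ and $S_n=\Omega_{n+1}\setminus\Omega_n$ for $n\ge0$. We write $x^1$ for the first coordinate of $x\in\rd$.

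\emph{Step 1. The real span of the functions $Wu$, where $u\in\cS$ and $Wu=0$ on $\Omega_n$, is dense in $L^2(S_n;\R)$.} Let $T\in L^2(S_n;\R)$ be orthogonal to them, and extend $T$ by zero. If $u$ is supported in $\{x^1>n\}$, then so is $Wu$. By polarization, $\int T\,W(u,v)=0$ for all $u,v\in C_c^\infty(\{x^1>n\})$. This means that
\[
k(x,t)=\int T(x,\xi)e^{-2\pi it\xi}d\xi
\]
vanishes a.e.\ on $\{x^1>n+|t^1|/2\}$. Since $T$ has compact support, $k(x,\cdot)$ is real analytic for a.e.\ $x$. Hence $T=0$ on $\{x^1>n\}$. The same argument, combined with reflections and with $W\hat u(x,\xi)=Wu(-\xi,x)$, applies to every face of $\Omega_n$. So $T=0$.

\emph{Step 2. An elementary correction.} Let $K_N(\theta)=\sum_{|j|<N}k_je^{2\pi ij\theta}$ be the Fej\'er kernel. We have $k_0=1$ and $k_{-j}=k_j$, and $\|K_N\|_{L^p(\T)}\to0$ because $p<1$. For the Wigner distribution, \eqref{cov} reads
\[
W(\rho(a)u,\rho(b)v)=\rho\big(\tfrac{a+b}2,J(a-b)\big)W(u,v).
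\]
Given $f,u\in\cS$, $\beta\in\R$ and a positive integer $M$, define $a_j$ by $2Ja_j\cdot(x,\xi)=jMx^1$, and put
\[
f^M=f+\sum_{j=1}^{N-1}\big(\beta k_j\rho(a_j)u+\rho(-a_j)u\big).
\]
Expand $Wf^M$. The terms with $a+b\ne0$ are Schwartz functions translated by a distance $\gtrsim M$ and modulated by a frequency $O(M)$. Collecting the other terms, we get
\begin{equation}\label{corr}
Wf^M=Wf+\beta\big(K_N(Mx^1)-1\big)Wu+r_M ,
\end{equation}
where $r_M\to0$ as $M\to\infty$, locally uniformly with all derivatives. Also $f^M\to f$ in $M^\infty_{v_{-1}}$.

\emph{Step 3. Given $f\in\cS$, $n\ge0$ and $\eta>0$, there is $\tilde f\in\cS$ with}
\begin{equation}\label{step}
\|\tilde f-f\|_{M^\infty_{v_{-1}}}+\|W\tilde f-Wf\|_{C^n(\Omega_n)}+\|W\tilde f\|_{L^p(S_n)}<\eta .
\end{equation}
By Step 1, choose a finite sum $\sum\beta_iWu_i$, with $Wu_i=0$ on $\Omega_n$, which is very close to $Wf$ in $L^2(S_n)$, and hence in $L^p(S_n)$. Apply Step 2 successively with the pairs $(\beta_i,u_i)$. The result satisfies
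\[
W\tilde f=\Big(Wf-\sum_i\beta_iWu_i\Big)+\sum_i\beta_iK_N(M_ix^1)Wu_i+r .
\]
We have $\|K_N(M_ix^1)\|^p_{L^p(\Omega_{n+1})}=|\Omega_{n+1}|\,\|K_N\|^p_{L^p(\T)}$. So the second sum is small in $L^p(S_n)$ for $N$ large, whatever the integers $M_i$ are. Having fixed $N$, choose the $M_i$ one after the other so that $r$ is small in $C^n(\Omega_{n+1})$ and $\tilde f-f$ is small in $M^\infty_{v_{-1}}$. Since $W\tilde f-Wf=r$ on $\Omega_n$, we obtain \eqref{step}.

\emph{Step 4. Iteration.} Fix a small $\eps>0$. Let $f_0=\phi$, and obtain $f_{n+1}$ from $f_n$ by Step 3 with $\eta=\eps2^{-n}$. The sequence converges in $M^\infty_{v_{-1}}$ to some $f$, and $|\la f,\phi\ra-1|\le2\eps$. The functions $Wf_n$ converge to $Wf$ in $\cS'$, and they converge locally uniformly with all derivatives. So $Wf$ is smooth. On $S_n$ we have $|Wf-Wf_{n+1}|\le\eps2^{-n}$, whence
\[
\|Wf\|^p_{L^p(S_n)}\le(1+|S_n|)\,\eps^p2^{-np}.
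\]
Thus $Wf\in L^p_{v_s}$ for all $s$, and $\|Wf\|_{L^p}\lesssim\eps$. If $f$ were in $L^2$, Moyal's identity and the bound $|Wf|\le2^d\|f\|^2_{L^2}$ would give
\[
\|f\|_{L^2}^4=\|Wf\|^2_{L^2}\le\big(2^d\|f\|^2_{L^2}\big)^{2-p}\|Wf\|^p_{L^p},
\]
and so $\|f\|^2_{L^2}\lesssim\eps$. For small $\eps$ this contradicts $\|f\|_{L^2}\ge1-2\eps$.
\end{proof}

\section{An application to Schr\"odinger equations}

Consider the Cauchy problem
\[
i\partial_tu+Op_w(H)u=0,\qquad u(0,\cdot)=u_0\in L^2(\rd),
\]
where $Op_w(H)$ is the Weyl quantization of a real quadratic form on $\rdd$. Following \cite[Definition 4.6]{CR}, a point $z_0\ne0$ lies outside the wave front set $\mathcal{WF}^{p,s}_\cA(f)$ if $W_\cA f\in L^p_{v_s}$ on a conic neighbourhood of $z_0$. The regularity criteria in \cite[Propositions 4.5 and 4.7]{CR} are stated for $1\le p\le2$. They extend as follows.

\begin{corollary}
Let $W_\cA$ be shift-invertible, $(p,s)$ admissible and $t\in\R$. The following are equivalent:
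\begin{itemize}
\item[(i)] $u_0\in M^p_{v_s}(\rd)$;
\item[(ii)] $W_\cA(u(t,\cdot))\in L^p_{v_s}(\rdd)$;
\item[(iii)] $\mathcal{WF}^{p,s}_\cA(u(t,\cdot))=\emptyset$.
\end{itemize}
\end{corollary}

\begin{proof}
The propagator $e^{itOp_w(H)}$ is a metaplectic operator \cite{dG}, hence an automorphism of $L^2$ and of $M^p_{v_s}$. So (i) and (ii) are equivalent by Theorem \ref{main}. The equivalence of (ii) and (iii) follows from the compactness of the unit sphere of $\rdd$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J. J. Benedetto and H. P. Heinig, \emph{Weighted Fourier inequalities: new proofs and generalizations}, J. Fourier Anal. Appl. 9 (2003), 1--37.

\bibitem{CCGR} A. Caputo, E. Cordero, G. Giacchi and L. Rodino, \emph{Modulation spaces: from Feichtinger's original definition to modern Gabor and symplectic characterizations}, arXiv:2609.33894.

\bibitem{CG1} E. Cordero and G. Giacchi, \emph{Symplectic analysis of time-frequency spaces}, J. Math. Pures Appl. 177 (2023), 154--177.

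\bibitem{CG2} E. Cordero and G. Giacchi, \emph{Metaplectic Gabor frames and symplectic analysis of time-frequency spaces}, Appl. Comput. Harmon. Anal. 68 (2024), 101594.

\bibitem{CN} E. Cordero and F. Nicola, \emph{Sharp integral bounds for Wigner distributions}, Int. Math. Res. Not. (2018), arXiv:1605.00481.

\bibitem{CR1} E. Cordero and L. Rodino, \emph{Wigner analysis of operators. Part I: pseudodifferential operators and wave fronts}, Appl. Comput. Harmon. Anal. 58 (2022), 85--123.

\bibitem{CR} E. Cordero and L. Rodino, \emph{Characterization of modulation spaces by symplectic representations and applications to Schr\"odinger equations}, J. Funct. Anal. 284 (2023), 109892.

\bibitem{Fei} H. G. Feichtinger, \emph{Modulation spaces on locally compact abelian groups}, Technical report, University of Vienna, 1983.

\bibitem{FS} H. F\"uhr and I. Shafkulovska, \emph{The metaplectic action on modulation spaces}, Appl. Comput. Harmon. Anal. 68 (2024), 101604.

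\bibitem{GS} Y. V. Galperin and S. Samarah, \emph{Time-frequency analysis on modulation spaces $M^{p,q}_m$, $0<p,q\le\infty$}, Appl. Comput. Harmon. Anal. 16 (2004), 1--18.

\bibitem{Gia} G. Giacchi, \emph{Boundedness of metaplectic operators within $L^p$ spaces, applications to pseudodifferential calculus, and time-frequency representations}, J. Fourier Anal. Appl. 30 (2024), arXiv:2405.09378.

\bibitem{dG} M. de Gosson, \emph{Symplectic Methods in Harmonic Analysis and in Mathematical Physics}, Birkh\"auser, 2011.

\bibitem{Gro} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GCFZ} W. Guo, J. Chen, D. Fan and G. Zhao, \emph{Characterization of boundedness on weighted modulation spaces of $\tau$-Wigner distributions}, arXiv:2011.04467.

\bibitem{Rau} H. Rauhut, \emph{Coorbit space theory for quasi-Banach spaces}, Studia Math. 180 (2007), 237--253.

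\bibitem{RS} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. 10 (1959), 855--859.

\bibitem{Rud} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Toft} J. Toft, \emph{Twisted convolution, pseudo-differential operators and Fourier modulation spaces}, arXiv:0811.0519.

\bibitem{vVV} J. T. van Velthoven and F. Voigtlaender, \emph{Coorbit spaces associated to quasi-Banach function spaces and their molecular decomposition}, arXiv:2203.07959.

\bibitem{Zel} W. \.Zelazko, \emph{On the locally bounded and $m$-convex topological algebras}, Studia Math. 19 (1960), 333--356.

\end{thebibliography}

\end{document}
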